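# A short proof of the finite-size non-Bloch band theorem for banded Toeplitz matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Bruijn and Hiltunen considered real banded Toeplitz matrices with real limiting spectrum and separated central roots. They showed that $K$ successive reparametrisations of the generalised Brillouin zone give a real symmetric Toeplitz matrix with the same eigenvalues up to $O(n^{-K-1})$. We give a short, self-contained proof. One elementary lemma replaces the two eigenvalue theorems on which their proof rests, and a divisibility argument in the variable $t=1/n$ replaces their estimates for the iteration. As a supplement, we show that taking $K$ proportional to $n$ gives an exponentially small error.

## 1. Statements and previous work

Let $f(z)=\sum_{|j|\le m}a_jz^j$ have real coefficients, with $m\ge1$ and $a_{\pm m}\ne0$, and let $T_n(f)=(a_{i-j})_{i,j=1}^n$. (The paper [6] uses the transpose, which has the same spectrum.) For a $2\pi$-periodic function $h$, the matrix $T_n(h)$ is formed in the same way from the Fourier coefficients of $h$.

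Order the roots of $z^m(f(z)-\mu)$ so that $0<|z_1(\mu)|\le\dots\le|z_{2m}(\mu)|$. We call $z_m,z_{m+1}$ the *central* roots, the earlier ones *inner*, and the later ones *outer*. Schmidt and Spitzer [7] proved that the spectra of $T_n(f)$ converge in the Hausdorff metric to the nonempty compact set
$$\Sigma=\{\mu\in\mathbb C:\ |z_m(\mu)|=|z_{m+1}(\mu)|\}.$$
This is the only result of Toeplitz theory that we use without proof. Throughout we assume, as in [6]:

**(H)** $\Sigma\subset\mathbb R$, and $|z_{m-1}|<|z_m|$ and $|z_{m+1}|<|z_{m+2}|$ on $\Sigma$.

For $m=1$ the two inequalities are void. The *generalised Brillouin zone* is the set of central roots for $\mu\in\Sigma$. The first theorem says that it is an analytic polar curve.

**Theorem A** ([6, Theorem 2.6 and Lemma 2.8]). *There are a real-analytic bijection $\Lambda:[-1,1]\to\Sigma$ with $\Lambda'\neq0$ and a positive, even, $2\pi$-periodic, real-analytic function $r$ such that the central roots at $\lambda(\alpha):=\Lambda(\cos\alpha)$ are $r(\alpha)e^{\pm i\alpha}$.*

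The main theorem involves two phases. With $\zeta=r(\alpha)e^{i\alpha}$ and all roots taken at $\lambda(\alpha)$, put
$$\Psi_f(\alpha)=\alpha+\sum_{\rm outer}\operatorname{Arg}(1-\zeta/z_l)-\sum_{\rm inner}\operatorname{Arg}(1-z_l/\zeta).$$
Next let $h(\theta)=H(\cos\theta)$, where $H$ is real-analytic and $H'\ne0$ on $[-1,1]$. Define $\Psi_h(\alpha)-\alpha$ to be the value at $\theta=\alpha$ of the conjugate function of
$$\theta\mapsto\log\left|\frac{h(\theta)-h(\alpha)}{\cos\theta-\cos\alpha}\right|,$$
where conjugation sends $\cos j\theta$ to $\sin j\theta$ for $j\ge0$. Put $\Delta\Psi=\Psi_\lambda-\Psi_f$. The iteration of [6] starts from $\varepsilon_0=0$ and reads
$$g_K=\lambda\circ\Big(\mathrm{id}+\frac{\varepsilon_K}{n}\Big),\qquad \varepsilon_{K+1}=\Psi_{g_K}-\Psi_f\circ\Big(\mathrm{id}+\frac{\varepsilon_K}{n}\Big).\tag{1}$$
Its *residual* is $\rho_K=\varepsilon_K-\varepsilon_{K+1}$. Write $S_\eta=\{|\operatorname{Im}\alpha|<\eta\}$, and let $\|\cdot\|_\eta$ be the supremum norm on $S_\eta$.

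**Theorem B** (main theorem, [6, Theorem 3.9]). *Fix a sufficiently small $\eta>0$. There is a constant $R$, and for every $K\ge0$ there are constants $n_K,L_K,C_K$, such that the following hold for $n\ge n_K$.*

*(i) The profiles $\varepsilon_0,\dots,\varepsilon_{K+1}$ are well defined, odd, $2\pi$-periodic, holomorphic and bounded by $R$ on $S_\eta$, and*
$$\|\rho_K\|_\eta\le (L_K/n)^K\,\|\Delta\Psi\|_\eta .$$

*(ii) The matrix $T_n(f)$ has real eigenvalues $\lambda_1<\dots<\lambda_n$. The real symmetric matrix $T_n(g_K)$ has eigenvalues $\tau_1<\dots<\tau_n$, and*
$$\max_k|\lambda_k-\tau_k|\le C_Kn^{-K-1},\qquad \sum_k|\lambda_k-\tau_k|\le C_Kn^{-K}.$$

**The known proof.** To my knowledge, the only previous proof is that of [6]. It has three parts.

- The geometry uses Ullman's theorem that $\Sigma$ is connected [8], together with non-degeneracy lemmas and an edge normal form from [5].
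- The two spectra are located by two separate theorems. For $T_n(f)$ it is the theorem of Bogoya and Grudsky [3], which rests on Widom's determinant formula. For $T_n(g_K)$ it is the simple-loop theorem of Bogoya, Böttcher, Grudsky and Maximenko [2], whose remainder must be uniform because $g_K$ depends on $n$.
- The iteration is controlled by stability estimates for the Wiener–Hopf phase on a sequence of shrinking strips.

**What is new.** We prove Theorems A and B in full with three simplifications.

1. A single lemma, proved below, locates both spectra. It is uniform in the symbol and needs no separate treatment of the band edges. The intermediate value theorem produces $n$ distinct eigenvalues, so no further ones have to be excluded.
2. The geometry follows from one holomorphic function, the cosine of the momentum, which is regular at the edges. Connectedness of $\Sigma$ follows by counting eigenvalues.
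3. A profile enters (1) only through $t\varepsilon_K$, where $t=1/n$. Hence $\rho_K$ is divisible by $t^K$, and no stability estimates or sequence of strips are needed.

The proof occupies Sections 2–4. Section 5, which is not needed for it, adds a new exponential bound.

**Borrowed ideas.** Step 1 of Lemma 1 is Baxter's inequality [1], with its standard proof. The reduction to two columns of an inverse Toeplitz matrix and the integral formula for the phase come from the simple-loop method [2]. The point here is that the reduction works for real coefficients without symmetry. Diagonal rescaling is from [7]. Phases of $n$-dependent symbols were expanded in $1/(n+1)$ in [4]. The local mapping argument at interior points of $\Sigma$, the integral form of the divided difference, and the final subtraction of the two quantisation rules follow [6].

## 2. One quantisation lemma

**Lemma 1.** *Let $v_j$, $j\in\mathbb Z$, be continuous real functions on $[0,\pi]$ with $|v_j|\le Me^{-b|j|}$, where $b>0$. Put*
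$$A_\alpha(z)=(z+z^{-1}-2\cos\alpha)\exp\sum_{j}v_j(\alpha)z^j,\qquad \Psi(\alpha)=\alpha+\sum_{j\ge1}\big(v_j(\alpha)+v_{-j}(\alpha)\big)\sin j\alpha .$$
*There are $n_0,C,c>0$, depending only on $M$ and $b$, with the following property. For $n\ge n_0$ there are $0<\alpha_1<\dots<\alpha_n<\pi$ such that each $T_n(A_{\alpha_k})$ is singular and*
$$|n\alpha_k+\Psi(\alpha_k)-\pi k|\le Ce^{-cn}.$$

*Proof.* Let $\|\cdot\|$ be the sum of the absolute values of the coefficients of a Laurent series. This norm is submultiplicative. Put
$$N=n+1,\qquad G_\pm=\exp\sum_{\pm j>0}v_jz^j,\qquad G=G_+G_- .$$
The four functions $G_\pm$, $1/G_\pm$ are uniformly bounded on $e^{-b/2}\le|z|\le e^{b/2}$. So they have norm at most $C$, and their parts with exponents $|j|>N$ have norm at most $Ce^{-cn}$. Let $\Pi$ be truncation to the exponents $0,\dots,N$, and let $Ty=\Pi(Gy)$ for polynomials $y$ of degree at most $N$.

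*Step 1: $T$ has a uniformly bounded inverse.* Write $Gy=y_-+Ty+y_+$, where $y_-$ has only exponents $<0$ and $y_+$ has only exponents $>N$. Then
$$G_+y=y_-/G_-+(Ty+y_+)/G_- .$$
The left side has no negative exponents, while $y_-/G_-$ has only negative exponents. So $-y_-/G_-$ is the part of $(Ty+y_+)/G_-$ with negative exponents. Only the terms of $1/G_-$ with exponent $<-N$ can carry $y_+$ into that part. Hence
$$\|y_-\|\le C\|Ty\|+Ce^{-cn}\|y_+\|.$$
Dividing by $G_+$ instead and taking exponents $>N$ gives the same inequality with $y_+$ and $y_-$ exchanged. For large $n$, adding the two gives $\|y_-\|+\|y_+\|\le C\|Ty\|$. Therefore $\|y\|\le\|1/G\|\,\|Gy\|\le C\|Ty\|$.

*Step 2: the phase.* The polynomials $u=T^{-1}1$ and $w=T^{-1}z^N$ have real coefficients that depend continuously on $\alpha$. We have
$$\Pi(G\cdot 1/G_+)=1,\qquad \Pi(G\cdot z^N/G_-)=z^N,$$
and $1/G_+$ and $z^N/G_-$ are within $Ce^{-cn}$ of their truncations. Step 1 therefore gives
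$$\|u-1/G_+\|+\|w-z^N/G_-\|\le Ce^{-cn}.$$
So at $z=e^{i\alpha}$ neither $u$ nor $w$ vanishes, and $w/u=z^N(G_+/G_-)(1+O(e^{-cn}))$. This quotient has a continuous argument
$$\varphi(\alpha)=n\alpha+\Psi(\alpha)+O(e^{-cn}),\qquad 0\le\alpha\le\pi .$$

*Step 3: null vectors.* Since $\Psi(0)=0$ and $\Psi(\pi)=\pi$, we have $\varphi(0)<\pi$ and $\varphi(\pi)>n\pi$. Let $\alpha_k$ be the first point at which $\varphi=\pi k$. Then $0<\alpha_1<\dots<\alpha_n<\pi$.

At $\alpha=\alpha_k$ the number $d=(w/u)(e^{i\alpha})$ is real. The real polynomial $y=w-du$ satisfies $Ty=z^N-d$, so it is nonzero. It vanishes at both points $e^{\pm i\alpha}$, so
$$y=(z^2-2z\cos\alpha+1)\,x,\qquad x\ne0,\quad \deg x\le n-1 .$$
The coefficients of $Gy$ with exponents $1,\dots,n$ vanish. Hence so do those of $A_\alpha x=e^{v_0}Gy/z$ with exponents $0,\dots,n-1$. This says that $T_n(A_\alpha)x=0$. ∎

## 3. Proof of Theorem A, and the spectrum of $T_n(f)$

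The strict inequalities in (H) persist on a complex neighbourhood of $\Sigma$. There, by the residue theorem, the power sums $\sum z_l^j$ ($j\in\mathbb Z$) of each of the three groups of roots are holomorphic in $\mu$. So are the elementary symmetric functions of each group. All of these are real for real $\mu$, because complex conjugation then preserves each group.

Near a point $\mu_0\in\Sigma$ choose a holomorphic square root $r$ of $z_mz_{m+1}$, and put
$$X=\frac{z_m+z_{m+1}}{2r}.$$
The central roots are $r\omega^{\pm1}$, where $\omega+\omega^{-1}=2X$. They have equal modulus exactly when $|\omega|=1$. Thus, near $\mu_0$,
$$\mu\in\Sigma\iff X(\mu)\in[-1,1].\tag{2}$$

**We have $X'(\mu_0)\ne0$.** Suppose first that $-1<X(\mu_0)<1$. By (2) and $\Sigma\subset\mathbb R$, the function $\operatorname{Im}X$ has no zero on a small open upper half-disc centred at $\mu_0$. If $X'(\mu_0)=0$, then either $X$ is constant or $X-X(\mu_0)$ vanishes to finite order at least two. In the latter case $\operatorname{Im}X$ changes sign on the half-disc. Both cases are therefore impossible.

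Now suppose that $X(\mu_0)=\pm1$. Factoring out the central roots gives
$$z^m(f(z)-\mu)=\big[(z-rX)^2+r^2(1-X^2)\big]\,Q(z,\mu)$$
with $Q$ holomorphic. Differentiate in $\mu$ at $\mu_0$ and put $z=r(\mu_0)X(\mu_0)\neq0$. The result is $z^m=2r^2XX'Q$, so again $X'(\mu_0)\neq0$.

**We have $r(\mu_0)^2>0$.** Otherwise $r(\mu_0)^2<0$, and $X$ is purely imaginary at all real points near $\mu_0$. But $X$ is an open map, so (2) gives points of $\Sigma\subset\mathbb R$ arbitrarily near $\mu_0$ at which $X$ is real and nonzero. This is a contradiction.

We may therefore take $r$ to be the principal square root on a whole neighbourhood of $\Sigma$. There $X$ is holomorphic, is real on the real axis, and satisfies (2).

Let $I$ be a connected component of $\Sigma$. By (2) and $X'\ne0$, it is a nondegenerate compact interval, $X$ is strictly monotone on it, and $X=\pm1$ at its endpoints. Let $\Lambda:[-1,1]\to I$ be the inverse of $X$. Put $\lambda(\alpha)=\Lambda(\cos\alpha)$ and write $r(\alpha)$ for $r(\lambda(\alpha))$. The central roots at $\lambda(\alpha)$ are $r(\alpha)e^{\pm i\alpha}$. For Theorem A it remains to show that $I=\Sigma$.

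**Counting eigenvalues.** Factoring over the roots gives, up to a nonzero factor independent of $z$,
$$f(rz)-\lambda(\alpha)=(z+z^{-1}-2\cos\alpha)\prod_{\rm outer}\Big(1-\frac{rz}{z_l}\Big)\prod_{\rm inner}\Big(1-\frac{z_l}{rz}\Big).$$
This is the symbol $A_\alpha$ of Lemma 1, with $v_0=0$ and
$$v_j=-\frac1j\sum_{\rm outer}(r/z_l)^j,\qquad v_{-j}=-\frac1j\sum_{\rm inner}(z_l/r)^j\qquad(j\ge1).$$
Its phase $\Psi$ is $\Psi_f$. The $v_j$ are real for real $\alpha$. By (H) and compactness, on some strip they are even, periodic, holomorphic and bounded by $me^{-b|j|}$ for some $b>0$. In particular, $\Psi_f-\mathrm{id}$ is odd, periodic and holomorphic on a narrower strip.

The matrix $T_n(f(r\,\cdot))$ is similar to $T_n(f)$ through $\operatorname{diag}(r,\dots,r^n)$. So for large $n$, Lemma 1 gives $n$ distinct eigenvalues $\lambda(\alpha_k)\in I$ of $T_n(f)$, where
$$n\alpha_k+\Psi_f(\alpha_k)=\pi k+O(e^{-cn}),\qquad k=1,\dots,n.\tag{3}$$
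These are all the eigenvalues. A second component of $\Sigma$ would supply $n$ more, so $I=\Sigma$. This proves Theorem A. ∎

## 4. Proof of Theorem B

Let $\sigma=\pm1$ be the sign of $\Lambda'$. Fix $\eta>0$ so small that $\Psi_f$ is holomorphic near $\overline{S_\eta}$, and $\Lambda$ is holomorphic with $\operatorname{Re}\sigma\Lambda'>0$ near the filled ellipse $E=\cos\overline{S_\eta}$.

We replace $1/n$ by a complex variable $t$. Let $\mathcal A$ be the set of functions $\varepsilon(\alpha,t)$ that are

- holomorphic on $S_{\eta'}\times\{|t|<t_0\}$ for some $\eta'>\eta$ and $t_0>0$, both depending on $\varepsilon$;
- odd and $2\pi$-periodic in $\alpha$, and real for real $(\alpha,t)$.

For $\varepsilon\in\mathcal A$ and small $t$, the function $\lambda(\alpha+t\varepsilon)$ is even and periodic in $\alpha$. Hence
$$\lambda\big(\alpha+t\varepsilon(\alpha,t)\big)=H(\cos\alpha,t),\tag{4}$$
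where $H(x,t)$ is holomorphic near $E\times\{0\}$; the singularities at $x=\pm1$ are removable. Since $H(x,0)=\Lambda(x)$, we have $\operatorname{Re}\sigma\partial_xH>0$ on a convex neighbourhood of $E\times\{0\}$. Therefore
$$W(x,y,t)=\operatorname{Log}\Big(\sigma\,\frac{H(x,t)-H(y,t)}{x-y}\Big)=\operatorname{Log}\int_0^1\sigma\,\partial_xH\big(y+\xi(x-y),t\big)\,d\xi\tag{5}$$
is holomorphic near $E\times E\times\{0\}$. Define
$$\mathcal F\varepsilon=\alpha+\frac{\sin\alpha}{\pi}\int_0^\pi\frac{W(\cos\theta,\cos\alpha,t)-W(\cos\alpha,\cos\alpha,t)}{\cos\theta-\cos\alpha}\,d\theta-\Psi_f(\alpha+t\varepsilon).\tag{6}$$

Recall the classical identity
$$\frac{\sin\alpha}\pi\int_0^\pi\frac{\cos j\theta-\cos j\alpha}{\cos\theta-\cos\alpha}\,d\theta=\sin j\alpha\qquad(j\ge0).$$
It holds because both sides agree for $j=0,1$ and satisfy $y_{j+1}+y_{j-1}=2y_j\cos\alpha$ for $j\ge1$. Expanding $W$ in a cosine series in $\theta$, we see that for real $\alpha,t$ the first two terms of (6) equal $\Psi_h(\alpha)$, where $h$ is the function (4). So at $t=1/n$ the map $\mathcal F$ is exactly one step of (1).

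**Lemma 2.** *The map $\mathcal F$ sends $\mathcal A$ into $\mathcal A$, and $(\mathcal F\varepsilon)(\alpha,0)=\Delta\Psi(\alpha)$. If $t^K$ divides $\varepsilon-\tilde\varepsilon$, then $t^{K+1}$ divides $\mathcal F\varepsilon-\mathcal F\tilde\varepsilon$.*

*Proof.* Divided differences of holomorphic functions are holomorphic, so (6) is holomorphic near $\overline{S_\eta}\times\{0\}$. Oddness, periodicity, reality and the value at $t=0$ can be read off from (6).

Formulas (4)–(6) involve $\varepsilon$ only through $t\varepsilon$, and $t\varepsilon$ and $t\tilde\varepsilon$ have the same Taylor coefficients in $t$ through order $K$. By the chain rule, such agreement survives substitution into the fixed holomorphic functions $\lambda$, $\operatorname{Log}$ and $\Psi_f$. The remaining operations are the change of variable $x=\cos\alpha$, divided differences, integration and multiplication by $\sin\alpha$. They commute with $\partial_t$, so they preserve the agreement too. ∎

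**Proof of (i).** Put $\varepsilon_j=\mathcal F^j0\in\mathcal A$. At $t=1/n$, with $n$ large, these are the profiles in (1). At $t=0$ each equals $0$ or $\Delta\Psi$. By periodicity and compactness, $\varepsilon_0,\dots,\varepsilon_{K+1}$ are therefore bounded on $S_\eta$ by $R=\|\Delta\Psi\|_\eta+1$ for small $t$.

By Lemma 2 and induction, $t^K$ divides $\rho_K=\varepsilon_K-\varepsilon_{K+1}$. Hence, at $t=1/n$,
$$\|\rho_K\|_\eta=O_K(n^{-K}).\tag{7}$$
If $K\ge1$ and $\Delta\Psi\not\equiv0$, this is the stated bound for a suitable $L_K$. If $K=0$, then $\rho_0=-\Delta\Psi$. If $\Delta\Psi\equiv0$, then $\mathcal F0=0$ and all residuals vanish.

**Proof of (ii).** Let $H$ and $W$ belong to $\varepsilon_K$, and put $t=1/n$. The symbol $g_K$ is real and even, so $T_n(g_K)$ is real symmetric. By (5),
$$g_K(\theta)-g_K(\alpha)=\tfrac\sigma2\,(2\cos\theta-2\cos\alpha)\exp W(\cos\theta,\cos\alpha,1/n).$$
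For small $t$ we have $|W|\le M$ on $E\times E$, with $M$ independent of $t$. So the Fourier coefficients in $\theta$ of the exponent, which are real and continuous in $\alpha$, are bounded by $Me^{-\eta|j|}$ uniformly in $n$. Lemma 1 applies, with phase $\Psi_{g_K}$. Since $g_K$ is strictly monotone on $[0,\pi]$, it gives all $n$ eigenvalues of $T_n(g_K)$ as $g_K(\beta_k)$, where
$$n\beta_k+\Psi_{g_K}(\beta_k)=\pi k+O(e^{-cn}).\tag{8}$$

Put $\gamma_k=\beta_k+\varepsilon_K(\beta_k)/n$, so that $g_K(\beta_k)=\lambda(\gamma_k)$. By (1) and (8),
$$n\gamma_k+\Psi_f(\gamma_k)=n\beta_k+\Psi_{g_K}(\beta_k)+\rho_K(\beta_k)=\pi k+\rho_K(\beta_k)+O(e^{-cn}).$$
Subtract (3). For large $n$ the function $n\alpha+\Psi_f(\alpha)$ has derivative at least $n/2$ on $\mathbb R$, and $\lambda$ is Lipschitz. Hence
$$|\lambda(\alpha_k)-g_K(\beta_k)|\le\frac Cn\Big(\sup_{\mathbb R}|\rho_K|+e^{-cn}\Big).\tag{9}$$
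Both lists of eigenvalues are strictly monotone in $k$ in the same direction, because $\Lambda'$ and $\partial_xH$ both have sign $\sigma$. So (7) and (9) give the first bound in (ii). Summing over $k$ gives the second. ∎

**Remark.** For $K=0$, subtracting (8) from (3) gives $n(\alpha_k-\beta_k)=\Delta\Psi(\alpha_k)+O(1/n)$. This recovers the first-order formula of [6, Theorem 3.4(i)]:
$$\lambda(\alpha_k)-\lambda(\beta_k)=\lambda'(\alpha_k)\Delta\Psi(\alpha_k)/n+O(n^{-2}).$$

## 5. Supplement: exponential accuracy

In the proof in [6], $L_K$ and $n_K$ grow exponentially with $K$, which restricts $K$ to $O(\log n)$. Keeping track of the radius of holomorphy in $t$ allows $K$ to be proportional to $n$.

**Theorem C.** *There are $L,C,c,n_0>0$, depending only on $f$, such that for all $n\ge n_0$ and all $K\ge0$ with $L(K+1)<n$, the symbol $g_K$ is well defined and*
$$\max_k|\lambda_k-\tau_k|\le\frac Cn\left[\Big(\frac{L(K+1)}n\Big)^K+e^{-cn}\right].$$
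*In particular, the error is exponentially small in $n$ when $K+1=\lfloor n/(2L)\rfloor$.*

*Proof.* We first show that there are $\kappa,M,R_1>0$ with the following property. Let $\eta/2\le s\le\eta$, and let $u$ be odd, $2\pi$-periodic and holomorphic on $S_s$, with $|u'|\le\kappa$. Then (4)–(6), with $u$ in place of $t\varepsilon$, make sense on $S_s$, we have $|W|\le M$, and (6) is bounded by $R_1$.

Indeed, $u$ vanishes on $\pi\mathbb Z$, so $|u(\alpha)|\le\kappa\operatorname{dist}(\alpha,\pi\mathbb Z)\le2\kappa|\sin\alpha|$. For small $\kappa$, the point $\alpha+u$ thus stays in a fixed closed strip on which $\lambda$ and $\Psi_f$ are holomorphic. Differentiating (4) gives
$$H'(\cos\alpha)=\Lambda'(\cos(\alpha+u))\,(1+u')\,\frac{\sin(\alpha+u)}{\sin\alpha}=\Lambda'(\cos\alpha)+O(\kappa).$$
For small $\kappa$, the values of $\sigma H'$ therefore lie in a fixed compact convex subset of the open right half-plane. By (5), $|W|\le M$.

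For real $\theta$, the integrand in (6) is periodic and holomorphic in $\alpha\in S_s$. Its denominator has modulus at least $\cosh(\eta/4)-1$ when $|\operatorname{Im}\alpha|\ge\eta/4$. By the maximum principle, the integrand is bounded by $2M/(\cosh(\eta/4)-1)$ on all of $S_s$. Since $\alpha-\Psi_f(\alpha+u)$ is uniformly bounded too, we obtain $R_1$.

Now put
$$\delta=\frac{\eta}{2(K+1)},\qquad L=\frac{2R_1}{\kappa\eta},\qquad t_*=\frac{\kappa\delta}{R_1}=\frac1{L(K+1)}.$$
We claim that for $0\le j\le K+1$ the function $\varepsilon_j$ is holomorphic and bounded by $R_1$ on $S_{\eta-j\delta}\times\{|t|<t_*\}$. This is clear for $j=0$. If it holds for some $j\le K$, Cauchy's estimate gives $|t\,\partial_\alpha\varepsilon_j|\le\kappa$ on $S_{\eta-(j+1)\delta}$, and the property above gives it for $j+1$.

Since $t^K$ divides $\rho_K$, the Schwarz lemma yields $|\rho_K|\le2R_1(|t|/t_*)^K$ on $S_{\eta/2}$. Put $t=1/n<t_*$. In the proof of Theorem B(ii), Lemma 1 now applies with the constants $M$ and $b=\eta/2$, which do not depend on $K$. So (9) holds uniformly in $K$, and the theorem follows. ∎
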